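\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\newcommand{\SU}{\mathrm{SU}}
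\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Spectral reciprocity for groups with periodic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin and Wang proved a graded Fourier reciprocity between the homomorphisms from a finite subgroup of $\SU(2)$ into Langlands dual groups. We determine which fundamental groups of spherical space forms, in any dimension, satisfy this reciprocity for all reductive targets. They are exactly those with no subgroup $C_p\rtimes Q_{2^k}$, $k\ge4$, in which the action has a quaternion kernel of index two. In particular, both conjectures of Kojima and Tachikawa extend to every spherical $3$-manifold.

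Together with Milnor's condition on dihedral subgroups, the same criterion decides reciprocity for all finite groups with periodic cohomology. One case is left open: the target has a factor $E_7$, and the group has a quotient $\PGL_2(q)$ with $q\in\{7,11,13,19\}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
For a finite group $\Gamma$ and a connected compact or connected complex reductive group $G$, put
\[
N(\Gamma,G)=|\Hom(\Gamma,G)/G|.
\]
Djokovi\'c~\cite{Dj} showed that $N(\Gamma,G)=N(\Gamma,G^\vee)$ for cyclic $\Gamma$ and semisimple $G$. Kojima and Tachikawa~\cite{KT} conjectured this equality, and a refinement with central coefficients, for all finite $\Gamma\subset\SU(2)$. Jin and Wang~\cite[Theorem~1.3]{JW} deduced both conjectures from a graded Fourier isomorphism. We ask for which other groups $\Gamma$ that isomorphism exists.

The modules of~\cite{JW} can be defined whenever $H_2(\Gamma,\ZZ)=0$. Write $A=\Gamma_{\mathrm{ab}}=\ZZ^r/D\ZZ^r$ with $D$ a symmetric integer matrix. The group $\widetilde\Gamma=\Gamma\times_A\ZZ^r$ is a central extension of $\Gamma$ whose kernel has as basis the columns $c_1,\dots,c_r$ of $D$. Given a finite subgroup $B\subset Z(G)$, consider the homomorphisms $f\colon\widetilde\Gamma\to G$ whose \emph{grade} $\gr(f)=(f(c_i))_i$ lies in $B^r$. Set
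\[
\cP_B(G)=\bigoplus_{[f]}\Sym(\mathfrak s_f^*)^{W_f},
\]
the sum being over $G$-conjugacy classes. Here $\mathfrak s_f$ is the complex Lie algebra of a maximal torus of $C_G(f)^0$, and $W_f$ is the group induced on it by its normalizer in $C_G(f)$.

Twisting by $k\in B^r=\Hom(\ZZ^r,B)$ adds $Dk$ to the grade and defines an operator $T_k$. For $\chi\in\widehat B^r$, let $M_\chi$ be multiplication by $\chi(\gr(f))$. Put $G^\dagger=(G/B)^\vee$, so that $\widehat B\subset Z(G^\dagger)$. A \emph{Fourier isomorphism} is a degree-preserving linear isomorphism
\begin{equation}\label{eq:fourier}
\mathcal F\colon\cP_B(G)\xrightarrow{\sim}\cP_{\widehat B}(G^\dagger),\qquad
\mathcal FT_k=M_k^\dagger\mathcal F,\qquad \mathcal FM_\chi=T^\dagger_{\chi^{-1}}\mathcal F.
\end{equation}

A finite group is \emph{periodic} if it has periodic cohomology or, equivalently, if its abelian subgroups are cyclic. Such a group has $H_2(\Gamma,\ZZ)=0$, and we use the matrix $D$ fixed in Section~\ref{sec:structure}. By a \emph{Milnor--Lee group} we mean one of the following, where $p$ is an odd prime:
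\begin{itemize}
\item the dihedral group of order $2p$;
\item the group $Q_{k,p}=C_p\rtimes Q_{2^k}$, $k\ge4$, where the quaternion group $Q_{2^k}$ acts on $C_p$ with kernel $Q_{2^{k-1}}$.
\end{itemize}
Call the pair $(\Gamma,G)$ \emph{exceptional} if $G$ has a simple factor of type $E_7$ and $\Gamma$ has a quotient $\PGL_2(q)$ with $q\in\{7,11,13,19\}$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a periodic group.
\begin{enumerate}
\item Suppose that $\Gamma$ has no Milnor--Lee subgroup and that $(\Gamma,G)$ is not exceptional. Then a Fourier isomorphism \eqref{eq:fourier} exists for every finite $B\subset Z(G)$. In particular, $N(\Gamma,G)=N(\Gamma,G^\vee)$.
\item If $\Gamma$ has a Milnor--Lee subgroup, then $N(\Gamma,\Sp(n))\ne N(\Gamma,\SO(2n+1))$ for some $n$.
\end{enumerate}
\end{theorem}

For $\Gamma\subset\SU(2)$, part (1) is the theorem of Jin and Wang, up to the choice of relators for the binary dihedral groups. We do not decide the exceptional pairs; Remark~\ref{rem:open} reduces them to four numerical identities. They occur neither for solvable groups nor for space form groups, so the classification is complete in both of these classes.

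Let $\cH_B(G)\subset\cP_B(G)$ be the sum of the summands whose grade lies in a fixed set of representatives for $B^r/DB^r=H^2(\Gamma,B)$. It is a graded module over $H^1(\Gamma,B)\times\widehat{H^2(\Gamma,B)}$, and its degree-zero part is the module $V_B(\Gamma,G)$ of~\cite{KT}.

\begin{corollary}\label{cor:spaceforms}
Let $\Gamma$ be a finite group acting freely and orthogonally on a sphere $S^d$.
\begin{enumerate}
\item The following are equivalent: Fourier isomorphisms exist for all $(G,B)$; the equality $N(\Gamma,G)=N(\Gamma,G^\vee)$ holds for all $G$; the group $\Gamma$ has no subgroup $Q_{k,p}$.
\item If $d=3$, these conditions hold. Moreover, $\cH_B(G)\simeq\cH_{\widehat B}(G^\dagger)$ for all $(G,B)$, equivariantly for the swap of~\cite[Definition~1.8]{KT} given by Poincar\'e duality on $S^3/\Gamma$.
\end{enumerate}
\end{corollary}

For example, $Q_{4,3}$ has order $48$ and acts freely on $S^7$. It has $6$ classes of homomorphisms into $\SU(2)$ and $8$ into $\SO(3)$. If reciprocity is required of all subgroups, periodicity need not be assumed.

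\begin{corollary}\label{cor:hereditary}
For any finite group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $N(\Gamma_1,G)=N(\Gamma_1,G^\vee)$ for all subgroups $\Gamma_1\subset\Gamma$ and all $G$ with no factor $E_7$;
\item $\Gamma$ has no Milnor--Lee subgroup and no subgroup $C_p\times C_p$ with $p$ prime.
\end{enumerate}
\end{corollary}

\subsection{Proof outline}
In Section~\ref{sec:reduction} we check that the reduction of~\cite{JW} to elliptic classes in simple groups uses only $H_2(\Gamma,\ZZ)=0$. In Section~\ref{sec:odd} we remove the odd primes and treat the groups with abelianization of odd order.

Section~\ref{sec:quaternion} treats extensions of a $2$-group by a group of odd order. The elliptic classes are the regular points of certain finite torsors. The absence of Milnor--Lee subgroups gives these torsors canonical base points, by a finite version of the $\chi$-data of Langlands and Shelstad~\cite{LS}. We then transform alternating functions, following the idea of~\cite[Theorem~16.1]{JW}.

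Section~\ref{sec:TL} treats the remaining groups, which involve a double cover of $\PGL_2(q)$. Section~\ref{sec:failure} proves the converse by summing Frobenius--Schur indicators, and Section~\ref{sec:conclusion} completes the proofs.

\subsection{Topological context}
Milnor~\cite{Mi} proved that the dihedral group of order $2p$ cannot act freely on a sphere. Madsen, Thomas and Wall~\cite{MTW} proved that every periodic group without such subgroups can. The groups $Q_{k,p}$ belong to Milnor's list of candidates for a free action on a homotopy $3$-sphere, and Lee~\cite{Lee} excluded them by a semicharacteristic argument. Theorem~\ref{thm:main} shows that reciprocity detects the same obstructions, and that it places no restriction on the period. None of these topological results is used below.

\section{Reduction to elliptic classes}\label{sec:reduction}

In this section $\Gamma$ is any finite group with $H_2(\Gamma,\ZZ)=0$. Our homomorphisms have finite image. By~\cite[Lemma~1.4]{JW}, they form finitely many classes and we may take $G$ compact, as we do from now on. Call $f$ \emph{elliptic} if $C_G(f)^0=Z(G)^0$, and let $\cE_B(G)$ be the vector space with the elliptic classes as basis. We also use the term Fourier isomorphism for these spaces. For a simply connected simple group $S$, write $S^\dagger=(S/Z(S))^\vee$, and let $\Out$ be the common group of pinned automorphisms of $S$ and $S^\dagger$.

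The three statements of this section adapt~\cite[\S12]{JW}, where $\Gamma$ is binary polyhedral.

\begin{lemma}\label{lem:descent}
\leavevmode
\begin{enumerate}
\item Let $Z_1\subset Z_2\subset Z_3$ be finite central subgroups of $G$. Then $\cE_{Z_2/Z_1}(G/Z_1)$ is canonically the subspace of $\cE_{Z_3}(G)$ fixed by the $T_k$ with $k\in Z_1^r$ and the $M_\chi$ with $\chi\in(Z_2^\perp)^r$. A Fourier isomorphism for $(G,Z_3)$ restricts to one for $(G/Z_1,Z_2/Z_1)$.
\item If $G$ is a torus, then $\cE_B(G)$ has a Fourier isomorphism equivariant for $\Aut(G,B)$.
\item Let $M$ run over the conjugacy classes of Levi subgroups, and put $\mathfrak a_M=\Lie Z(M)_\CC$. Then, compatibly with all $T_k$ and $M_\chi$,
\[
\cP_B(G)=\bigoplus_{[M]}\bigl(\cE_B(M)\otimes\Sym(\mathfrak a_M^*)\bigr)^{N_G(M)/M}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The commutator subgroup of $\widetilde\Gamma$ is $[\Gamma,\Gamma]\times0$, so $\widetilde\Gamma_{\mathrm{ab}}=\ZZ^r$.

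For (1), let $\bar f\colon\widetilde\Gamma\to G/Z_1$ have grade in $(Z_2/Z_1)^r$. It induces a map $\Gamma\to G/Z_2$, along which $G$ pulls back to a central extension $E$ of $\Gamma$ by $Z_2$. Since $H_2(\Gamma,\ZZ)=0$, we have $E=\Gamma\times_AE_{\mathrm{ab}}$. Thus $\bar f$ amounts to a homomorphism $\ZZ^r\to E_{\mathrm{ab}}/Z_1$ over $A$. Its lifts exist and form a torsor under $Z_1^r$. The classes in $G/Z_1$ are therefore the $Z_1^r$-orbits of classes in $G$ with grade in $Z_2^r$, and orbit sums give the identification. A Fourier isomorphism turns the two invariance conditions into those for the chain $Z_2^\perp\subset Z_1^\perp\subset\widehat{Z_3}$.

For (2), let $Y\subset Y_B$ be the cocharacter lattices of $G$ and $G/B$. The classes form the group $D^{-1}Y_B^r/Y^r$, with grade $Dx$. As $D$ is symmetric, $\exp(2\pi i\pair{Dx}{x'})$ pairs this group perfectly with its dual counterpart. The transform with this kernel has the required properties.

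For (3), a map $f$ is elliptic in the centralizer $M$ of a maximal torus of $C_G(f)^0$, and that torus is $Z(M)^0$. Conversely, if $f$ is elliptic in $M$, then $Z(M)^0$ is maximal in $C_G(f)^0$. By conjugacy of maximal tori, the $G$-classes correspond to the $N_G(M)/M$-orbits of elliptic $M$-classes, and $W_f$ is the stabilizer.
\end{proof}

\begin{theorem}\label{thm:transfer}
Suppose that there is an $\Out$-equivariant Fourier isomorphism $\cE_{Z(S)}(S)\to\cE_{Z(S^\dagger)}(S^\dagger)$ for every simply connected simple $S$ whose Dynkin diagram is a subdiagram of that of $G$. Then \eqref{eq:fourier} exists for every $B$.
\end{theorem}
\begin{proof}
Cover a Levi subgroup $M$ by $Z(M)^0\times\prod S_i$, with the $S_i$ simply connected simple. Let $Z_1$ be the kernel and $Z_2$ the preimage of $B$. Choose $n$ so that $Z_3=Z(M)^0[n]\times\prod Z(S_i)$ contains $Z_2$. Tensor the given isomorphisms with that of Lemma~\ref{lem:descent}(2), and descend by Lemma~\ref{lem:descent}(1). Up to inner automorphisms, $N_G(M)/M$ acts on $\prod S_i$ by permutations and pinned automorphisms. Hence the resulting Fourier isomorphism for $(M,B)$ is equivariant.

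The Levi subgroups of $G^\dagger$ are the groups $(M/B)^\vee$, with the same relative Weyl groups and with dual spaces $\mathfrak a_M^*$. An invariant inner product identifies $\mathfrak a_M$ with $\mathfrak a_M^*$. Now apply Lemma~\ref{lem:descent}(3) on both sides.
\end{proof}

\begin{lemma}\label{lem:split}
Let $B^r=K'\oplus K''$ with both summands stable under $D$. Let $\mathcal S$ be a set of classes stable under twisting. Suppose that each class in $\mathcal S$ is fixed by $K''\cap\ker D$ and has grade in $K'\oplus DK''$. Then canonically
\[
\CC[\mathcal S]=\CC[DK'']\otimes\CC[\mathcal S'],
\]
where $\mathcal S'$ consists of the classes with grade in $K'$. The operators attached to $K''$ act on the first factor, and those attached to $K'$ on the second. The first factor has a canonical Fourier isomorphism.
\end{lemma}
\begin{proof}
The map $(Dk,[f])\mapsto[kf]$ is a well-defined bijection $DK''\times\mathcal S'\to\mathcal S$. For the last assertion, use the perfect pairing $(Dk,D\chi)\mapsto\chi(Dk)$ as kernel.
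\end{proof}

\section{Periodic groups and odd primes}\label{sec:odd}

\subsection{Structure and presentations}\label{sec:structure}
Let $\Gamma$ be periodic, let $\Delta$ be its largest normal subgroup of odd order, and let $Q$ be a Sylow $2$-subgroup. The Sylow subgroups of $\Delta$ are cyclic, so $[\Delta,\Delta]$ and $\Delta_{\mathrm{ab}}$ are cyclic. The group $Q$ is cyclic, $Q=\langle a\rangle$, or quaternion, $Q=\langle a,b\rangle$ with $\langle a\rangle$ of index two. Let $z$ be its involution if $Q\ne1$. By the theorem of Zassenhaus and Suzuki~\cite{Su,Wa,Wo},
\[
\Gamma/\Delta\simeq Q,\quad \SL_2(q)\quad\text{or}\quad \TL_2(q),\qquad q\text{ an odd prime}.
\]
Here $\TL_2(q)$ is the preimage of $\PGL_2(q)$ in $\SL_2(\overline{\FF}_q)$.

\begin{lemma}\label{lem:structure}
The group $\Gamma$ has no Milnor--Lee subgroup if and only if
\begin{equation}\label{eq:star}
z\text{ centralizes }\Delta,\text{ and so does }a\text{ when }Q\text{ is quaternion of order at least }16.
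\end{equation}
Moreover:
\begin{enumerate}
\item If $\Gamma/\Delta\simeq Q$, then $\Gamma=\langle t\rangle\rtimes(\langle y\rangle\times Q)$ with $\Delta=\langle t,y\rangle$.
\item If $\Gamma/\Delta\simeq\SL_2(q)$ or $\TL_2(q)$, then $Q\cap\SL_2(q)$ centralizes $\Delta$.
\item If $\Gamma/\Delta\simeq\TL_2(q)$ and \eqref{eq:star} holds, then $\Gamma=\Delta\times\TL_2(q)$, with factors of coprime orders.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $p$, the group $Q$ normalizes a Sylow $p$-subgroup $P$ of $\Delta$. We have $\Gamma=\Delta N_\Gamma(P)$, and $\Aut(P)$ is cyclic. Hence $Q$ acts on $P$ through a character of $\Gamma/\Delta$. This proves (2). If \eqref{eq:star} fails, then $z$ or $a$ inverts some $P\ne1$, and $PQ$ contains a Milnor--Lee group.

Conversely, let $C_p\rtimes R$ be a Milnor--Lee subgroup, with $R\subset Q$ after conjugation. It cannot embed in $\Gamma/\Delta$. Indeed, $\Gamma/\Delta$ lies in $\SL_2$ of a field of characteristic different from $2$, where the involution is central and noncentral elements have abelian centralizers. So $C_p\subset\Delta$. It is inverted by $z$ in the dihedral case and by a power of $a$ in the other, contrary to \eqref{eq:star}.

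In (1), $\Gamma$ is supersolvable, so $[\Gamma,\Gamma]\cap\Delta$ is nilpotent and hence a cyclic group $\langle t\rangle$. It is a Hall subgroup, because a cyclic Sylow subgroup either lies in $[\Gamma,\Gamma]$ or meets it trivially. In a complement containing $Q$, the odd part is central and therefore cyclic.

In (3), the nontrivial character of $\TL_2(q)$ is nontrivial on $a$, so \eqref{eq:star} forces $Q$ to centralize $\Delta$. The conjugates of $Q$ generate $\TL_2(q)$. Thus $C_\Gamma(\Delta)$ is a central extension of $\TL_2(q)$ by a group of odd order, and it splits. The orders are coprime by periodicity.
\end{proof}

Write $A=A_2\times C_\nu$, where $A_2$ is a $2$-group and $\nu$ is odd. We take $D=D_2\oplus(\nu)$, with $D_2$ of size $r_2$ defined as follows. It is empty if $A_2=1$, and $D_2=(2)$ if $\Gamma/\Delta\simeq\TL_2(q)$. Otherwise $\Gamma/\Delta\simeq Q\ne1$, and $D_2$ is obtained by setting $a=b=1$ in the matrix $F$ below.
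\begin{equation}\label{eq:table}
\begin{array}{ccc}
\toprule
Q&\text{relators}&F\\
\midrule
\text{cyclic of order }m&a^m&1+a+\dots+a^{m-1}\\[4pt]
\text{quaternion of order }4m=8&(baba^{-1})^{-1},\ (abab^{-1})^{-1}&
\begin{pmatrix}1-b&-1-ab\\-1-ab&1-a\end{pmatrix}\\[12pt]
\text{quaternion of order }4m\ge16&a^mb^{-1}ab^{-1}a,\ (bab^{-1}a)^{-1}&
\begin{pmatrix}m+1+b&-1-b\\-1-b&0\end{pmatrix}\\
\bottomrule
\end{array}
\end{equation}
The matrix $F$ computes the values of a $1$-cocycle on the relators from its values on the generators. In the second row this holds for modules on which $z$ acts trivially, and in the third for modules on which $a$ acts trivially.

Until Section~\ref{sec:failure}, assume that $\Gamma$ satisfies \eqref{eq:star} and that $G$ is simply connected simple, with $G^\dagger=(G/Z(G))^\vee$.

\subsection{Odd primes}

\begin{proposition}\label{prop:odd}
Let $p$ be odd, and let $Z_p$ be the $p$-part of $Z(G)$. Every elliptic class is fixed by $H^1(\Gamma,Z_p)$, and its grade has trivial image in $H^2(\Gamma,Z_p)$.
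\end{proposition}
\begin{proof}
We may assume that $p\mid\nu$ and $Z_p\ne1$. By Burnside's transfer theorem, $\Gamma=K\rtimes P$, where $P=\langle\gamma\rangle$ is a Sylow $p$-subgroup. Either $G=\SU(n)$, or $G=E_6$ and $p=3$.

For $\SU(n)$, an elliptic $f$ is the twist of some $V\in\Irr(\Gamma)$ by a character of $\ZZ^r$. Up to sign, the class of its grade in $H^2(\Gamma,\mu_n)=\widehat A/n\widehat A$ is $\det V$. By Clifford theory, $V$ is induced from a representation $V_0$ of $K\langle\gamma^{p^j}\rangle$ of degree prime to $p$, where $p^j$ is the $p$-part of $n$. So $V$ is fixed by all characters of order dividing $p^j$. Also $\det V(\gamma)=\det V_0(\gamma^{p^j})$, as a cycle of odd length is even. Hence the $p$-part of $\det V$ is a $p^j$th power.

For $E_6$, the quotient $\Gamma/\Delta$ has a normal $3$-complement, so it is $Q$ or $\SL_2(3)$. By Lemma~\ref{lem:structure}, $K$ is supersolvable. Let $\widetilde K\subset\widetilde\Gamma$ be its preimage. The supersolvable group $f(\widetilde K)$ normalizes a maximal torus $T$~\cite{BS}. Since $|K|$ is prime to $3$ and annihilates $\pi_0(T^K)$, we get
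\[
Z(G)\subset(T^K)^0\subset C:=C_G(f(\widetilde K))^0.
\]
Choose $\gamma$ and its lift to $\widetilde\Gamma$ so that $\gamma^{|P|}=c_r$, and put $g=f(\gamma)$. By ellipticity, $g$ has no nonzero fixed vector in $\Lie C$. An automorphism of a nonzero compact semisimple Lie algebra always has one. So $C$ is a torus and $s\mapsto[s,g]$ maps $C$ onto itself. Conjugation by suitable $s\in C$ therefore realizes every twist by $\Hom(P,Z(G))$.

In particular, $g$ is conjugate to its central translates. Write $g=\exp(2\pi ix)$. Then $wx=x-\mu$ for some $w\in W$ and some coweight $\mu$ outside the coroot lattice. Comparing lengths gives $(x,\mu)=\frac12(\mu,\mu)\in\frac23+\ZZ$. So the coweight $|P|x$ pairs integrally with $\mu$ and lies in the coroot lattice. Thus $f(c_r)=1$.
\end{proof}

From now until Section~\ref{sec:failure}, $B$ denotes the $2$-part of $Z(G)$. Put $\Gamma^\sharp=\Gamma\times_{A_2}\ZZ^{r_2}$. Let $\cE(G)$ be spanned by the elliptic classes of homomorphisms $\Gamma^\sharp\to G$ with grade in $B^{r_2}$. Proposition~\ref{prop:odd} lets us apply Lemma~\ref{lem:split} to $Z(G)^r$, with $K'=B^{r_2}$ and its evident complement. The hypothesis of Theorem~\ref{thm:transfer} for $G$ is thereby reduced to the following statement:
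\begin{equation}\label{eq:goal}
\text{there is an $\Out$-equivariant Fourier isomorphism }\cE(G)\to\cE(G^\dagger).
\end{equation}
If $B=1$, then $G^\dagger\simeq G$ and the identity map proves \eqref{eq:goal}. We therefore assume $B\ne1$.

\subsection{Abelianization of odd order}
For any finite group, put $S(x)=\prod(1+x^{\dim\pi})$, the product being over the symplectic irreducible representations. Let $O^+(x)=\sum x^{\dim V}$, summed over the multiplicity-free sums $V$ of orthogonal irreducibles with $\dim V$ odd and $\det V=1$. These polynomials count the ordinary elliptic classes in the groups $\Sp(n)$ and $\SO(2n+1)$, respectively.

\begin{proposition}\label{prop:SL}
If $A_2=1$, then \eqref{eq:goal} holds.
\end{proposition}
\begin{proof}
There are no operators, so only types $B$ and $C$ need an argument. Homomorphisms into $\SO(2n+1)$ lift uniquely to $\Spin(2n+1)$, so we must prove $O^+=xS$. Every $2$-element centralizes $\Delta$, and no nontrivial irreducible character of $\Delta$ is real. Hence self-dual irreducibles of $\Gamma$ are trivial on $\Delta$. The case $\Gamma=\Delta$ is then clear, and we may take $\Gamma=\SL_2(q)$.

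The self-dual irreducibles of $\SL_2(q)$ are orthogonal exactly when $-1$ acts trivially~\cite{Pr}. Apart from the orthogonal ones of degrees $1$ and $q$, the character table~\cite[\S5.2]{FH} gives the following numbers.
\begin{center}
\begin{tabular}{llcccc}
\toprule
&degree&$q+1$&$q-1$&$(q+1)/2$&$(q-1)/2$\\
\midrule
$q\equiv3\pmod4$&orthogonal&$(q-3)/4$&$(q-3)/4$&$0$&$0$\\
&symplectic&$(q-3)/4$&$(q+1)/4$&$0$&$0$\\
$q\equiv1\pmod4$&orthogonal&$(q-5)/4$&$(q-1)/4$&$2$&$0$\\
&symplectic&$(q-1)/4$&$(q-1)/4$&$0$&$2$\\
\bottomrule
\end{tabular}
\end{center}
The odd part of $(1+x)(1+x^q)$ is $x(1+x^{q-1})$. For $q\equiv1\pmod4$, the odd part of $(1+x)(1+x^q)(1+x^{(q+1)/2})^2$ is $x(1+x^{q+1})(1+x^{(q-1)/2})^2$. In both cases $O^+=xS$.
\end{proof}

\section{Extensions of cyclic and quaternion groups}\label{sec:quaternion}

\begin{theorem}\label{thm:quaternion}
If $\Gamma/\Delta\simeq Q\ne1$, then \eqref{eq:goal} holds.
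\end{theorem}

The proof occupies this section. We have $\Gamma^\sharp=\Delta\rtimes\widetilde Q$, where $\widetilde Q$ has the same generators as $Q$, subject only to centrality of the relators in \eqref{eq:table}. Let $t,y$ be as in Lemma~\ref{lem:structure}(1). For a homomorphism $f$, put
\[
H=C_G(f(t)),\qquad C=C_G(f(\Delta))^0.
\]
We use standard facts on fixed points of automorphisms from~\cite{St}. In particular, they are connected in a simply connected group, so $H$ is connected.

\subsection{Adapted tori}
If the image of $f$ normalizes a maximal torus $T$, with cocharacter lattice $Y$, let $\varphi\colon\Gamma\to W$ be the induced map and put $U=(Y\otimes\QQ)^\Delta$.

\begin{lemma}\label{lem:adapted}
A homomorphism $f$ is elliptic if and only if its image normalizes a maximal torus $T$ with the following properties. This torus is then unique.
\begin{enumerate}
\item We have $f(t)\in T$ and $U^Q=0$, and no root of $H$ vanishes on $U$. Thus $(T^\Delta)^0$ is a maximal torus of $C$.
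\item If $Q$ is cyclic, then $C$ is a torus. If $Q$ is quaternion, then $z$ acts trivially on $U$, and so does $a$ when $|Q|\ge16$. In this case $Q$ preserves each simple factor $C_i$ of $C$. It acts on the coroot span $U_i$ of $C_i$ by the quadratic character $\eps_i$ with kernel $\langle a_i\rangle$, where $a_i$ is the first of $a,b,ab$ that induces an inner automorphism of $C_i$.
\item The element $f(a_i)$ acts nontrivially on every root space of $C_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three properties imply $(\Lie C)^Q=0$, which is ellipticity. They also determine the maximal torus of $C$, and $T$ is its centralizer in $H$.

Conversely, let $f$ be elliptic. We claim that $\pi_0(H^y)$ has odd order. Write $H=\widetilde H/K$, where $\widetilde H$ is the product of $Z(H)^0$ and a simply connected group. Then $\pi_0(\widetilde H^y)$ has odd order, and the cokernel of $\widetilde H^y\to H^y$ embeds in $H^1(\langle y\rangle,K)$. This proves the claim. Hence every element of $Q$ that centralizes $\Delta$ acts on $C$ by an inner automorphism.

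A cyclic group has a nonzero fixed vector in any nonzero compact semisimple Lie algebra. So no simple factor $C_i$ has cyclic stabilizer in $Q$. If $Q$ is cyclic, $C$ is thus a torus. If $Q$ is quaternion, the stabilizer is $Q$; for $|Q|\ge16$ we use here that it contains $a$, by \eqref{eq:star}. The group $Q$ acts on the Dynkin diagram of $C_i$ through a group of order at most two, so $a_i$ exists. The subalgebra $(\Lie C_i)^{a_i}$ has full rank, and $Q\setminus\langle a_i\rangle$ acts on it by $-1$. It is therefore abelian, hence a Cartan subalgebra. These subalgebras and the center span the Lie algebra of a maximal torus of $C=(H^y)^0$. Its centralizer in $H$ is a maximal torus with the stated properties.
\end{proof}

Fix a pinning, with torus $T$ and root system $\Phi$. Let $T_2$ and $T_{\mathrm{odd}}$ be the $2$-primary and odd torsion subgroups of $T$. Let $\cN_2$ be generated by $T_2$ and the Tits representatives of $W$, and put
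\[
\cN=T_{\mathrm{odd}}\rtimes\cN_2=(T_{\mathrm{odd}}\rtimes W)\times_W\cN_2\subset N_G(T).
\]
Let $f$ be elliptic with adapted torus $T$. The uniquely divisible $\Gamma$-module $T/T_{\mathrm{tors}}$ has $H^0=H^1=0$. So $f$ is $T$-conjugate to a map into $\cN$, and by uniqueness in Lemma~\ref{lem:adapted}, two such maps are $G$-conjugate exactly when they are $\cN$-conjugate. Write
\[
f=(\bar f,f_2),\qquad \bar f=(\tau,\varphi)\colon\Gamma\to T_{\mathrm{odd}}\rtimes W,\qquad f_2\colon\Gamma^\sharp\to\cN_2.
\]
We call $\bar f$ the \emph{shape} of $f$.

For $\alpha\in\Phi$, the stabilizer $\Delta_\alpha\subset\Delta$ acts on $\fg_\alpha$ by the character $\psi_\alpha=\alpha\circ\tau$. The roots $\beta$ of $C$ correspond bijectively, by restriction to $U$, to the $\Delta$-orbits $\cO_\beta$ in
\[
\Phi_1=\{\alpha\in\Phi:\psi_\alpha=1\}.
\]
So properties (1) and (2) of Lemma~\ref{lem:adapted} depend only on the shape. Call a homomorphism $\Gamma\to T_{\mathrm{odd}}\rtimes W$ an \emph{adapted shape} if it has these properties.

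\begin{lemma}\label{lem:folding}
For an adapted shape, each $\cO_\beta$ consists of an odd number of mutually orthogonal roots and is part of a base of $\Phi$. In particular, $\beta^\vee=\sum_{\alpha\in\cO_\beta}\alpha^\vee$.
\end{lemma}
\begin{proof}
A generic vector of $U$ defines a $y$-stable base of the roots of $H$. As $y$ has odd order, no orbit in this base contains adjacent nodes. By the theory of folding~\cite[\S1]{St}, every root of $H$ is then carried to a simple root by a $y$-fixed element of $W(H)$. So $\cO_\beta$ is an orthogonal subset of a base for $H$.

If $\gamma\in\Phi$ lies in the span of $\cO_\beta$, orthogonality gives $2\gamma\in\ZZ\cO_\beta$. Since $f(t)$ has odd order, $\gamma$ is a root of $H$, and hence $\gamma\in\pm\cO_\beta$. A base of the intersection of $\Phi$ with a subspace extends to a base of $\Phi$.
\end{proof}

Since $B\ne1$, the type is not $G_2$. The normalized invariant form then identifies $Y[\frac12]$ with $Y^\dagger[\frac12]$, sending $\alpha^\vee$ to $\alpha$ or $2\alpha$. This identifies the shapes for $G$ and for $G^\dagger$, and it matches the sets $\Phi_1$. The roots of $C^\dagger$ are $\beta^\vee/|\cO_\beta|$ and its coroots are $\beta^*=\sum_{\alpha\in\cO_\beta}\alpha$. Thus adapted shapes correspond.

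Fix an adapted shape $\bar f$. Let $\cT$ be the set of $T_2$-conjugacy classes of lifts $f_2$ of $\varphi$ with grade in $B^{r_2}$. Call a point of $\cT$ \emph{regular} if it satisfies Lemma~\ref{lem:adapted}(3). Let $\Omega\subset W\rtimes\Out$ be the image of the centralizer of $\bar f$ in $T_{\mathrm{odd}}\rtimes(W\rtimes\Out)$. It acts on $\cT$, and the elliptic classes whose shape is conjugate to $\bar f$ are the $(\Omega\cap W)$-orbits of regular points.

\subsection{A canonical base point}
Choose positive roots for $C$, and let $\Omega^+\subset\Omega$ be their stabilizer. For a root $\beta$ of $C_i$, the element $a_i$ preserves $\cO_\beta$ and commutes with $y$. Since $|\cO_\beta|$ is odd, it fixes $\cO_\beta$ pointwise. Thus $f(a_i)$ acts on all $\fg_\alpha$ with $\alpha\in\cO_\beta$ by one scalar $\chi_\beta(f)$ of $2$-power order. Put $s_\beta=\prod_{\alpha\in\cO_\beta}s_\alpha$.

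\begin{lemma}\label{lem:reflection}
Let $f\in\cT$. Then $s_\beta\in\Omega$, and $s_\beta f=(\beta^\vee\circ u)f$. Here $u$ is a cocycle of $Q$ with values in the $2$-power roots of unity, on which $Q$ acts by $\eps_i$, and $u(a_i)=\chi_\beta(f)^{-1}$.
\end{lemma}
\begin{proof}
The root homomorphism $\SU(2)\to C$ of $\beta$ is diagonal in those of the roots in $\cO_\beta$. So a Weyl representative $n\in\SU(2)$ maps to a representative of $s_\beta$, which we may take in $\cN$. The group $Q$ acts on this $\SU(2)$ through $f$. Conjugation by $n$ multiplies $f$ by the torus-valued cocycle $u(\gamma)=n\,\gamma(n)^{-1}$, and $u(a_i)=\chi_\beta(f)^{-1}$. The odd part of $u$ is a coboundary, which we remove by changing $n$. Then $n$ fixes the shape.
\end{proof}

The next proposition is the main use of \eqref{eq:star}.

\begin{proposition}\label{prop:base}
There is an $\Omega^+$-fixed point $f_0\in\cT$ of trivial grade such that $\chi_\beta(f_0)=e^{2\pi i/m}$ for every simple root $\beta$ of $C$.
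\end{proposition}
\begin{proof}
Give $\CC^\Phi$ the symplectic form with $(e_\alpha,e_{-\alpha})=1$ for $\alpha>0$. Let $\cM$ be the group of symplectic monomial matrices whose nonzero entries are $2$-power roots of unity and whose permutation lies in $W\rtimes\Out$. For $\theta\in W\rtimes\Out$, define $\dot\theta\in\cM$ by $\dot\theta e_\alpha=\pm e_{\theta\alpha}$, with the minus sign exactly when $\alpha<0<\theta\alpha$.

By~\cite[Lemma~2.1.A]{LS}, the Tits representatives satisfy
\[
n(\theta_1)n(\theta_2)=\prod\alpha^\vee(-1)\cdot n(\theta_1\theta_2),
\]
where the product is over the roots with $\alpha>0$, $\theta_1^{-1}\alpha<0$ and $(\theta_1\theta_2)^{-1}\alpha>0$. The matrices $\dot\theta$ satisfy the same relation, with the diagonal matrix equal to $-1$ on these $e_{\pm\alpha}$ in place of the product. Hence there is a homomorphism
\[
\pi\colon\cM\to\cN_2\rtimes\Out,\qquad \pi(d\,\dot\theta)=\prod_{\alpha>0}\alpha^\vee(d_\alpha)\cdot n(\theta)\qquad(d\text{ diagonal}).
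\]

We now give each root a label. A root $\alpha\notin\Phi_1$ gets the label $(\Delta_\alpha,\psi_\alpha)$. A root in $\cO_\beta$, with $\beta$ a root of $C_i$, gets the label $(\eps_i,\pm)$ according to the sign of $\beta$. The group $\Gamma$ acts on the set $\Sigma$ of labels, by conjugation on those of the first kind and through $\eps_i$ on the signs. Negation of roots induces an involution $s\mapsto-s$ of $\Sigma$. It has no fixed point, since $\psi_\alpha$ has odd order.

We construct a $\Gamma$-equivariant family of lines $(L_s)_{s\in\Sigma}$ with an invariant symplectic form pairing $L_s$ with $L_{-s}$. On a pair of distinct opposite orbits, take trivial lines. Otherwise the stabilizer $\Gamma_s$ has index two in the stabilizer $\Gamma_{\pm s}$ of $\{s,-s\}$. We then need a monomial representation $\Gamma_{\pm s}\to\SU(2)$ in which exactly $\Gamma_s$ is diagonal, and we induce it to $\Gamma$. The images $R_0\subset R$ of these stabilizers in $Q$ still have index two.
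\begin{itemize}
\item For a label of the first kind, $R_0\supset C_Q(\Delta)$. By \eqref{eq:star}, $R_0$ is nontrivial and cyclic. If $R$ is quaternion, induce a faithful character of $R_0$. If $R$ is cyclic, its order is at least $4$, and we send a generator to an antidiagonal matrix of order $4$.
\item For $s=(\eps_i,+)$, use the representation of $Q$ in which $a_i$ acts on $L_s$ by $\zeta=e^{\pi i/m}$.
\end{itemize}
All matrix entries can be taken to be $2$-power roots of unity. Pull the family back to $\Phi$ and choose a symplectic basis. This gives a homomorphism $g\colon\Gamma\to\cM$ over $\varphi$, well defined up to diagonal conjugation. Put $f_0=\pi\circ g$. An element of $\Omega^+$ commutes with $\varphi$ and preserves every label. It therefore has a lift to $\cM$ commuting with $g$, and so it fixes $f_0\in\cT$.

Let $\beta$ be a simple root of $C_i$, and write $\cO=\cO_\beta$. By Lemma~\ref{lem:folding}, we may conjugate by an element of $\cM$ and assume that $\cO$ consists of simple roots of $\Phi$. The element $s_\beta$ permutes $\Phi^+\setminus\cO$ and, as it lies in $\Omega$, preserves the labels there. Choose the basis $s_\beta$-equivariantly on this set; this does not affect $\chi_\beta(f_0)$. Write $g(a_i)=d\,\dot\theta$. Then $d_{s_\beta\gamma}=d_\gamma$ for $\gamma\in\Phi^+\setminus\cO$, and $d_\alpha=\zeta$ for $\alpha\in\cO$.

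Since $\theta$ fixes each simple root $\alpha\in\cO$, the element $n(\theta)$ acts trivially on $\fg_\alpha$~\cite[9.3.5]{Sp}. Taking the determinant on $\bigoplus_{\alpha\in\cO}\fg_\alpha$ gives
\[
\chi_\beta(f_0)^{|\cO|}=\prod_{\gamma>0}d_\gamma^{\pair{\beta^*}{\gamma^\vee}}=\zeta^{2|\cO|},
\]
because $s_\beta\beta^*=-\beta^*$ makes the factors outside $\cO$ cancel. As $|\cO|$ is odd, $\chi_\beta(f_0)=\zeta^2$.
\end{proof}

\subsection{The transform of alternating functions}

\begin{proof}[Proof of Theorem~\ref{thm:quaternion}]
Write $r$ for $r_2$. Let $\ee$ be the isomorphism from $\QQ/\ZZ_{(2)}$ to the $2$-power roots of unity that agrees with $\exp(2\pi i\,\cdot)$ on $\ZZ[\frac12]$. Let $Y_B$ be the cocharacter lattice of $T/B$, and put
\[
\Lambda=(Y\otimes\ZZ_{(2)})^\Delta,\qquad\Lambda_B=(Y_B\otimes\ZZ_{(2)})^\Delta.
\]
Since $|\Delta|$ is invertible in $\ZZ_{(2)}$, we have $T_2^\Delta=U/\Lambda$ and $\Lambda_B/\Lambda=B$. For the same reason, the corresponding lattices for $G^\dagger$ are $\Lambda_B^*\subset\Lambda^*\subset U^*$. By Lemma~\ref{lem:adapted}(2), the matrix $F$ of \eqref{eq:table} applies to $U$. Its action on $(U^*)^r$ is the transpose of its action on $U^r$.

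On $U_i^r$, the value of a cocycle at $a_i$ is given by the row $\ell_i=(1,0)$, $(0,1)$ or $(1,-1)$, for $a_i=a$, $b$ or $ab$. The table shows that $F=m\,\ell_i^t\ell_i$ on $U_i^r$. Choose an integer column $v_i$, depending only on $a_i$, with $\ell_iv_i=1$. Let $\rho_i$ be half the sum of the positive coroots of $C_i$, and put
\[
x_0=\frac1m\sum_iv_i\otimes\rho_i,\qquad
\delta=Fx_0=\sum_i\ell_i^t\otimes\rho_i,\qquad
X=\{x\in U^r:Fx-\delta\in\Lambda_B^r\}.
\]
For cyclic $Q$ the sums are empty. A cocycle with values in $T_2$ can be made trivial on $\Delta$, and $H^1(Q,U)=0$. Hence multiplying $f_0$ by the cocycle $x-x_0$ gives a bijection
\[
X/(\Lambda^r+\ker F)\xrightarrow{\sim}\cT.
\]
The point $x$ has grade $Fx-\delta$. By Proposition~\ref{prop:base}, it has $\chi_\beta=\ee(\beta(\ell_ix))$ for the simple roots $\beta$ of $C_i$, and hence for all roots.

We have $\Omega=W_C\rtimes\Omega^+$, where $W_C$ is generated by the $s_\beta$. In these coordinates $\Omega$ acts linearly. For $\Omega^+$ this holds because it fixes $f_0$ and $x_0$. By Lemma~\ref{lem:reflection}, $s_\beta$ sends $x$ to
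\begin{equation}\label{eq:reflection}
x-\beta(\ell_ix)\,v_i\otimes\beta^\vee,
\end{equation}
which agrees with its linear action modulo $\ker F$.

Define $X^\dagger$ and $\delta^\dagger$ in the same way for $G^\dagger$; thus $2\delta^\dagger=\sum_i\sum_{\beta>0}\ell_i^t\otimes\beta^*$. For $\kappa\in\Lambda_B^r$, put $\eta(\kappa)=\ee(\pair{\kappa}{\delta^\dagger})\in\{\pm1\}$. Let $\mathcal A$ be the space of functions $h\colon X/\ker F\to\CC$ with
\[
h(x+\lambda)=\eta(\lambda)h(x)\qquad(\lambda\in\Lambda^r).
\]
For $\xi\in\QQ$, let $s(\xi)\in\{0,\pm1\}$ be the sign of the imaginary part of $\ee(\xi/2)$. It is an odd function, vanishing exactly on $\ZZ_{(2)}$. Put
\[
J(x)=\prod_i\prod_{\beta>0}s\bigl(\beta^*(\ell_ix)\bigr).
\]
Since $\beta^*=|\cO_\beta|\beta$ on $U$, the function $J$ is nonzero exactly at the regular points. It satisfies $J(x+\kappa)=\eta(\kappa)J(x)$ for $\kappa\in\Lambda_B^r$. It is also $\Omega^+$-invariant and $W_C$-alternating.

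Every $W_C$-alternating $h\in\mathcal A$ vanishes at the nonregular points. Indeed, if $\beta(\ell_ix)\in\ZZ_{(2)}$, then \eqref{eq:reflection} moves $x$ by an element $\lambda\in\Lambda^r$. We have $\eta(\lambda)=1$, because half the sum of the positive coroots of $C^\dagger$ pairs integrally with $\beta^\vee$. So $h(x)=h(s_\beta x)=-h(x)$.

Multiplication by $J$ therefore identifies the $W_C$-invariant functions on the regular points of $\cT$ with the alternating subspace $\mathcal A^{\sgn}$. Under this identification, for $k$ represented by $\kappa\in\Lambda_B^r$ and $\chi$ by $\kappa'\in(\Lambda^*)^r$,
\[
(T_kh)(x)=\eta(\kappa)h(x-\kappa),\qquad
(M_\chi h)(x)=\ee(\pair{Fx-\delta}{\kappa'})h(x).
\]

Define
\[
(\mathcal Fh)(x')=\sum_{x\in\cT}\ee(\pair{Fx}{x'})h(x)\qquad(x'\in X^\dagger).
\]
The summand is well defined on $\cT$, since $\ee(\pair{\lambda}{Fx'})=\eta(\lambda)$ for $\lambda\in\Lambda^r$. The same calculation in $x'$ shows that $\mathcal Fh\in\mathcal A^\dagger$. By Smith normal form, as in~\cite[Lemma~5.1]{JW}, the function $\ee(\pair{Fx}{x'})$ pairs $F^{-1}(\Lambda_B^r)/(\Lambda^r+\ker F)$ perfectly with its dual counterpart. The sets $\cT$ and $\cT^\dagger$ are torsors under these two groups. So $\mathcal F\colon\mathcal A\to\mathcal A^\dagger$ is invertible. It commutes with $\Omega$ and hence matches the alternating subspaces. Finally,
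\begin{align*}
(\mathcal FT_kh)(x')&=\ee(\pair{\kappa}{Fx'-\delta^\dagger})\,(\mathcal Fh)(x')=(M_k^\dagger\mathcal Fh)(x'),\\
(\mathcal FM_\chi h)(x')&=\eta^\dagger(\kappa')\,(\mathcal Fh)(x'+\kappa')=(T^\dagger_{\chi^{-1}}\mathcal Fh)(x').
\end{align*}

Carry out this construction for one adapted shape in each orbit of $T_{\mathrm{odd}}\rtimes(W\rtimes\Out)$, and transport it to the others by $\Omega^+$-equivariance. Taking invariants under $T_{\mathrm{odd}}\rtimes W$ in the sum over all adapted shapes gives \eqref{eq:goal}.
\end{proof}

\section{The groups \texorpdfstring{$\TL_2(q)$}{TL2(q)}}\label{sec:TL}

In this section $\Gamma=\Delta\times L$ with $L=\TL_2(q)$. Thus $\Gamma^\sharp=\Delta\times\widetilde L$, where $\widetilde L=L\times_{\ZZ/2}\ZZ$.

\begin{theorem}\label{thm:TL}
Statement \eqref{eq:goal} holds, except possibly when $G=E_7$ and $q\in\{7,11,13,19\}$.
\end{theorem}

As $B\ne1$, we must treat types $A$, $B$, $C$, $D$ and $E_7$.

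\subsection{Characters and spin lifts}
The irreducible representations of $L$ are read off from those of $\mathrm{GL}_2(q)$~\cite[\S5.2]{FH}. For $m=q\pm1$, let $L_m$ be the cyclic torus of order $2m$, with image $\bar L_m$ in $\PGL_2(q)$. The irreducibles are the two linear characters $1,\eps$, the representations $\St,\eps\St$ of degree $q$, and
\[
\pi_{m,j}\quad(m=q\pm1,\ 0<j<m),\qquad\dim\pi_{m,j}=2q-m,\qquad\eps\pi_{m,j}=\pi_{m,m-j}.
\]
Here $\pi_{m,j}$ is attached to the $j$th power $\xi$ of a faithful character of $L_m$. All are self-dual. The symplectic ones are those on which $-1$ acts nontrivially, namely the $\pi_{m,j}$ with $j$ odd. This follows from the argument of~\cite{Pr}, since $\operatorname{diag}(i,-i)\in L$ inverts the unipotent subgroup and has square $-1$.

For even $j$, the restriction of $\pi_{m,j}$ to $\bar L_m$ is the regular representation plus $(q-m)(\xi+\xi^{-1})$, and its restriction to the other torus is regular. The restriction of $\St$ to $\bar L_m$ is the regular representation plus $q-m$ copies of the trivial one.

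Let $c$ be the character $n\mapsto i^n$ of $\ZZ$, so that $c^2=\eps$ on $\widetilde L$. A twist $c\pi$ is self-dual only for $\pi=\pi_{m,m/2}$. This representation is induced from a representation $\pi_0$ of $\SL_2(q)$, and the Frobenius--Schur indicators satisfy $\iota(\pi)+\iota(c\pi)=2\iota(\pi_0)$. The table in Proposition~\ref{prop:SL} now gives:
\begin{equation}\label{eq:twisted}
c\pi_{m,m/2}\text{ is orthogonal in degree }q+1\text{ and symplectic in degree }q-1.
\end{equation}

\begin{lemma}\label{lem:spin}
Define an additive function $k$, with values in $\ZZ/4$, on sums of orthogonal irreducibles of $L$ by
\[
k(1)=k(\eps\St)=0,\qquad k(\eps)=1,\qquad k(\St)=q,\qquad k(\pi_{m,j})=q-j.
\]
\begin{enumerate}
\item We have $\det V=\eps^{k(V)}$. If $\det V=1$, then $V$ lifts to a homomorphism $L\to\Spin(V)$ exactly when $k(V)=0$.
\item Let $V\ne0$ be multiplicity free with $\det V=1$, and let $v$ generate the kernel of $\Spin(V)\to\SO(V)$. Twisting by $v$ fixes the classes of the lifts $\widetilde L\to\Spin(V)$ unless $V$ is $1$, $\eps\St$, $1+\eps\St$ or $\eps+\St$. In these four cases it does not.
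\end{enumerate}
\end{lemma}
\begin{proof}
Write the eigenvalues of a generator of $\bar L_m$ on $V$ as $e^{2\pi il/m}$ with $|l|\le m/2$, and put $J_m=\sum|l|$. The regular representation has $J_m=m^2/4$, and the restrictions above give $k\equiv J_{q+1}-J_{q-1}\pmod4$. Modulo $2$, only the eigenvalue $-1$ contributes. Both generators lie outside $\ker\eps$, so $\det V=\eps^k$. If $\det V=1$, lifting the plane rotations shows that $w_2(V|_{\bar L_m})=J_m/2$ in $H^2(\bar L_m,\FF_2)=\FF_2$.

The kernel of the inflation $H^2(\PGL_2(q),\FF_2)\to H^2(L,\FF_2)=\FF_2$ is generated by the class of the extension $L$. That class is nontrivial on both tori, whereas $\eps\cup\eps$ is nontrivial on exactly one. So restriction to the two tori identifies $H^2(\PGL_2(q),\FF_2)$ with $\FF_2^2$, and the kernel of inflation with the diagonal. This proves (1).

The centralizer of $V$ in $\SO(V)$ consists of the elements equal to $-1$ on an even-dimensional subsum $V'$ and to $1$ on its complement. Conjugation by such an element twists a lift by $\det V'$. So the class is fixed exactly when some such $V'$ has determinant $\eps$. Part (2) now follows from (1).
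\end{proof}

Let $O(x,y)=\prod(1+x^{\dim\pi}y^{k(\pi)})$, over the orthogonal irreducibles. Write $\{q-1,q+1\}=\{u,u'\}$ with $u\equiv2$ and $u'\equiv0\pmod4$. The $\eps$-stable orthogonal irreducible has degree $u$, and the $\eps$-stable symplectic one has degree $u'$. Sums of distinct pairs $\pi_{m,j}+\pi_{m,m-j}$, with $j$ even and $j\ne m/2$, are counted by
\[
R=(1+x^{2u})^{u'/4-1}(1+x^{2u'})^{(u-2)/4}.
\]
The multiplicity-free sums of symplectic irreducibles, and the $\eps$-stable ones among them, are counted by
\[
S=(1+x^{q+1})^{(q-1)/2}(1+x^{q-1})^{(q+1)/2},\qquad S^\eps=(1+x^{u'})(1+x^{2u})R.
\]
The polynomial $O(x,-1)$ is even, and
\[
O(x,i)=(1+x)(1+ix)(1+x^q)(1+i^qx^q)(1-i^qx^u)R.
\]
Expanding, separately for $q\equiv\pm1\pmod4$, we find
\begin{gather}
O(x,1)_{\mathrm{odd}}=2xS,\qquad \operatorname{Re}O(x,i)_{\mathrm{odd}}=xS^\eps,\label{eq:oddpart}\\
\operatorname{Re}O(x,i)_{\mathrm{even}}=(1+x^{2+2q}+x^{2+u}+x^{2q+u})R.\label{eq:evenpart}
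\end{gather}
By Lemma~\ref{lem:spin}, $\operatorname{Re}O(x,i)$ counts the multiplicity-free sums of determinant one, with sign $+$ if they lift to $\Spin$ and $-$ otherwise.

\subsection{Classical types}
Twisting by $k\in B$ multiplies the grade by $k^2$. For $e\in\widehat{B[2]}$ and $\omega\in B/B^2$, let $n_G(e,\omega)$ be the number of $B$-orbits of elliptic classes with grade in $\omega$ and with stabilizer in $\ker e$. By the Stone--von Neumann theorem, these are the multiplicities of the irreducible modules for the operators $T_k,M_\chi$. So a Fourier isomorphism exists exactly when
\begin{equation}\label{eq:packets}
n_G(e,\omega)=n_{G^\dagger}(\omega,e).
\end{equation}
For cyclic $B$ we write $e,\omega\in\{0,1\}$.

To handle $\Out$ for cyclic $B$, let $\kappa$ be the operator that twists each class by the inverse of its grade. Then
\[
\kappa=|B|^{-1}\sum_{k,\chi}\chi(k)T_kM_\chi.
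\]
The relation $M_\chi T_k=\chi(k)^2T_kM_\chi$ shows that $\mathcal F\kappa=\kappa^\dagger\mathcal F$ for every Fourier isomorphism $\mathcal F$. So equivariance is automatic on a summand where the diagram automorphism $\sigma$ acts as $\kappa$.

\subsubsection*{Type $A$}
Let $G=\SU(n)\simeq G^\dagger$ with $n$ even, and suppose first that $\Delta=1$. The $B$-orbits of elliptic classes are the sets $\{\pi,\eps\pi\}$ with $\dim\pi=n$, and $\omega=1$ exactly when $\det\pi=\eps$. Only $n=2q-m$ with $m=q\pm1$ occurs. Then $n_G(1,0)$ counts the two-element sets $\{j,m-j\}$ with $j$ odd, and $n_G(0,1)$ counts all the sets $\{j,m-j\}$ with $j$ even. Both numbers are $\lfloor m/4\rfloor$, so \eqref{eq:packets} holds. Since each $\pi$ is self-dual, complex conjugation $\sigma$ acts as $\kappa$.

In general an elliptic class is $\theta\otimes f$, with $\theta\in\Irr(\Delta)$ of odd degree $d$. The determinant condition splits into $(\det\theta)^{n/d}=1$ and $\det f=1$. Tensor the isomorphism just found for $\SU(n/d)$ with the identity on the span of these $\theta$, and sum over $d$.

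\medskip
In types $B$, $C$ and $D$, the constituents of the standard representation of an elliptic map are self-dual. They are therefore trivial on $\Delta$, and we may take $\Delta=1$.

\subsubsection*{Types $B$ and $C$}
Let $G=\Spin(2n+1)$ and $G^\dagger=\Sp(n)$, and let $s,s^\eps$ be the coefficients of $x^{2n}$ in $S,S^\eps$. By \eqref{eq:oddpart},
\[
n_G(0,0)=\tfrac12(s+s^\eps)=n_{G^\dagger}(0,0),\qquad
n_G(0,1)=\tfrac12(s-s^\eps)=n_{G^\dagger}(1,0).
\]
By Lemma~\ref{lem:spin}, $n_G(1,1)=0$, and $n_G(1,0)$ is $1$ if $2n+1=q$ and $0$ otherwise. By \eqref{eq:twisted}, $G^\dagger$ has an elliptic class of nontrivial grade only for $2n=q-1$. That class is unique and hence fixed by twisting. This proves \eqref{eq:packets}.

\subsubsection*{Type $D_n$ with $n$ odd}
Here $B\simeq C_4$ and $B[2]=B^2=\langle v\rangle$. On the span of the $v$-fixed classes with $\omega=0$, use Lemma~\ref{lem:split} with $K''=B$, together with the identity on the classes of trivial grade. By Lemma~\ref{lem:spin} and \eqref{eq:twisted}, other classes occur only for $2n=q+1$. In that case there are two more orbits.

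The first contains the lifts of $1+\eps\St$ and gives $n_G(1,0)=1$. These lifts have trivial grade and lie in $\Spin(2n-1)$, so both $\sigma$ and $\kappa$ fix them. Both operators conjugate $T_k$ to $T_k^{-1}$, so they agree on the orbit.

The second lies over the orthogonal representation $c\pi$ of \eqref{eq:twisted}, which has determinant $\eps c^{q+1}=1$. Its two $\SO(2n)$-classes are exchanged by twisting with $\eps$, because the intertwiner acts by $1$ and $-1$ on two summands of odd dimension $n$. So there is a single orbit, and $n_G(0,1)=1$.

For $f$ in this orbit, comparing grades shows that $\sigma f$ is $\kappa f$ or $T_v\kappa f$. Let $\gamma\in\widetilde L$ lie over a generator of $L_{q+1}$ and over $1\in\ZZ$. It is conjugate to $\gamma^{-1}c_1$. Hence both $(\sigma f)(\gamma)$ and $g=(\kappa f)(\gamma)$ are conjugate to $f(\gamma)^{-1}$. The eigenvalues of $g$ in $\SO(2n)$ are $\pm i$ times $(q+1)$st roots of unity, so none is $\pm1$. Its centralizer in $\SO(2n)$ is thus connected, and $g$ is not conjugate to $vg$. Therefore $\sigma f=\kappa f$.

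\subsubsection*{Type $D_n$ with $n$ even}
Here $B=\{1,v,s_+,s_-\}$. Identify $G^\dagger$ with $G$ and $\widehat B$ with $B$; then $\pair vv=1$ and $\pair v{s_\pm}=-1$. All operators commute. We need isomorphisms $\cE(e,\omega)\simeq\cE(\omega,e)$ between their joint eigenspaces, equivariant for the stabilizer of $(e,\omega)$ in $\Out$. For $e=\omega$ take the identity. For $e\ne\omega$ the stabilizer is trivial unless, up to triality, $\{e,\omega\}=\{1,v\}$. In that case it is generated by the involution $\sigma$ coming from $\mathrm O(2n)$.

Labels involving $s_\pm$ occur only for $2n=q+1$. The four lifts of $1+\eps\St$ and $\eps+\St$ then form a free $B$-orbit of trivial grade, which gives the labels $(s_\pm,1)$. The orthogonal representation $c\pi$ has two $\SO(2n)$-classes, exchanged by $\sigma$, with grades $s_+$ and $s_-$. Each is fixed by twisting with $\eps$, because the intertwiner acts by $i$ and $-i$ on two isotropic summands. Its lifts are not fixed by $v$, since the centralizer in $\SO(2n)$ is $\{\pm1\}$. So we obtain the labels $(1,s_\pm)$, together with either $(s_\pm,s_\pm)$ or $(s_\mp,s_\pm)$. This list is symmetric.

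It remains to compare $\cE(v,1)$ and $\cE(1,v)$. They lie in the span of the elliptic classes $L\to\SO(2n)$. On this span let $T$ be twisting by $\eps$, and let $M$ be multiplication by $(-1)^{k/2}$. It suffices to show that $T$ and $M$ have the same trace on each eigenspace of $\sigma$.

The $\sigma$-invariant part has as basis the multiplicity-free sums of determinant one. Such a sum is fixed by $T$ exactly when it consists of pairs counted by $R$ and an even number of the three representations $1+\eps$, $\St+\eps\St$ and $\pi_{u',u'/2}$. The traces therefore agree by \eqref{eq:evenpart}.

The anti-invariant part has one basis vector for each such sum that involves only the $\pi_{m,j}$. There the trace of $M$ is given by $\operatorname{Re}\bigl((1-i^qx^u)R\bigr)=R$. The $T$-stable sums are those counted by $R$. For each of them the intertwiner exchanges spaces of even dimension and has determinant one. So the trace of $T$ is also given by $R$.

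\subsection{Type \texorpdfstring{$E_7$}{E7}}
The following proposition completes the proof of Theorem~\ref{thm:TL}.

\begin{proposition}\label{prop:E7}
Let $G=E_7$. Every elliptic map is trivial on $\Delta$. If one exists, then $q\in\{7,11,13,19\}$ and its adjoint action factors through $\PGL_2(q)$.
\end{proposition}
\begin{proof}
Suppose that $f(\Delta)\ne1$. Write $f(\Delta)=\langle t,y\rangle$ with $\langle t\rangle\ne1$ normal. Its order is prime to $6$, so $H=C_G(t)$ is a proper Levi subgroup. The center $\mathfrak z\ne0$ of $\Lie H$ is fixed by $t$ and by $f(\widetilde L)$. So $y$ has no nonzero fixed vector in $\mathfrak z$. It acts on $\mathfrak z$ through an element $w\in W$ of order prime to $6$, which must be a Coxeter element of a subsystem $A_4$ or $A_6$. By rational irreducibility, $\mathfrak z$ is the image of $1-w$. Hence the roots of $H$ span the fixed space of $w$, of dimension $3$ or $1$. This is impossible: the roots orthogonal to $A_4$ form a system $A_2$, and no root is orthogonal to $A_6$.

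For $q=3$ we have $L=2O$, which has no elliptic class in $E_7$ in any grade~\cite[Proposition~13.5]{JW}. Let $q\ge5$. If the involution $f(-1)$ were noncentral, its centralizer would have type $A_1D_6$. Then $f$ would give a homomorphism $L\to\SO(3)$ with no fixed vector, and there is none. So $\fg$ is a $\PGL_2(q)$-module with no invariants.

Let $P\subset L$ be a subgroup of order $q$. Every nontrivial irreducible representation $V$ of $\PGL_2(q)$ satisfies
\[
\dim V^{L_{q-1}}+\dim V^{L_{q+1}}=\frac{2}{q-1}\bigl(\dim V-\dim V^P\bigr).
\]
Indeed, both sides are $0$ for $\eps$ and $2$ otherwise. By Serre's minimum theorem, in the form of~\cite[Lemma~13.1 and Proposition~13.5]{JW}, an inner automorphism of order dividing $m$ fixes a subspace of dimension at least
\[
d_m=7+2\sum_{e\in\{1,5,7,9,11,13,17\}}\lfloor e/m\rfloor.
\]
Hence $d_{q-1}+d_{q+1}\le2(133-d_q)/(q-1)$. For $q=5$ this reads $54\le53$, and for $q=17$ it reads $16\le31/2$. For $q\ge23$ it gives $14\le252/22$. All three are false.
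\end{proof}

\section{Failure of reciprocity}\label{sec:failure}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
For a finite group $I$, let $\iota(I)$ be the sum of the Frobenius--Schur indicators of its irreducible characters. Write $|\Hom(\Gamma,\pm1)|=2^e$.

Every orthogonal representation is uniquely the sum of a representation of the form $V\oplus V^*$ and a multiplicity-free sum of orthogonal irreducibles. The same holds in the symplectic case, and the two cases have the same generating function for $V\oplus V^*$. So equality of the two counts for all $n$ is equivalent to $O^+=xS$. Set $x=1$. The conditions on dimension and determinant are $1+e$ independent parity conditions, as one sees from the linear characters. Equality for all $n$ would thus give
\begin{equation}\label{eq:indicator}
\iota(\Gamma)=1+e.
\end{equation}

The value of $\iota$ is $2$ for a nontrivial cyclic $2$-group, $3$ for a quaternion group, $1$ for $\SL_2(q)$ and $2$ for $\TL_2(q)$. So the characters of $\Gamma/\Delta$ already contribute $1+e$. We show that the characters over each orbit of nontrivial $\theta\in\Irr(\Delta)$ contribute $0$ or $1$, and that $1$ occurs.

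The contribution is zero unless $\bar\theta$ is conjugate to $\theta$. Suppose that it is. Since $\bar\theta\ne\theta$, the stabilizer $J$ of $\theta$ has index two in the stabilizer $J^*$ of $\{\theta,\bar\theta\}$. Put $I=J/\Delta$ and $I^*=J^*/\Delta$. As $I$ is periodic, $\theta$ extends to $J$. The degree of $\theta$ is odd, so the extensions whose determinant has odd order are odd in number. One of them, $\hat\theta$, is therefore carried to its dual by $g\in J^*\setminus J$. In odd degree the sign of this twisted self-duality is $\det\hat\theta(g^2)$, which is $+1$.

The irreducibles over $\theta$ are $\Ind_J^\Gamma(\hat\theta\chi)$ for $\chi\in\Irr(I)$. By the preceding paragraph, the indicator of this representation is the twisted indicator of $\chi$, namely
\[
\frac1{|I|}\sum_{g\in I^*\setminus I}\chi(g^2)=\iota(\Ind_I^{I^*}\chi)-\iota(\chi).
\]
If $I$ is cyclic, the sum over $\chi$ is the number of involutions in $I^*\setminus I$. This is $1$ if $I=1$ and $0$ otherwise.

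If $I$ is not cyclic, Lemma~\ref{lem:structure}(2) leaves two cases: $I$ and $I^*$ are both quaternion, or they are $\SL_2(q)$ and $\TL_2(q)$. The sum over $\chi$ is $\iota(I^*)-\iota(I)$ plus the indicators of those irreducibles of $I^*$ that split over $I$. In the first case one orthogonal representation splits, and the sum is $3-3+1=1$. In the second, one of each kind splits, and the sum is $2-1+0=1$.

By Lemma~\ref{lem:structure}, condition \eqref{eq:star} fails. So there are $Q_1\subset Q$ and $g\in Q$ such that $g$ inverts a nontrivial element of $C_\Delta(Q_1)$. Here either $Q$ is cyclic, $Q_1=1$ and $g=z$, or $Q_1$ is quaternion of index two and $g=a$. By Brauer's permutation lemma~\cite[Theorem~6.32]{Is}, $g$ sends some nontrivial irreducible character of $C_\Delta(Q_1)$ to its complex conjugate. The Glauberman correspondence~\cite[Theorem~13.1]{Is} is a canonical bijection $\Irr(\Delta)^{Q_1}\to\Irr(C_\Delta(Q_1))$. It yields a $Q_1$-invariant $\theta\ne1$ with $\theta^g=\bar\theta$. For this $\theta$ the group $I$ is trivial or noncyclic, so the contribution is $1$. Thus \eqref{eq:indicator} fails.
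\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
A simple factor of type $E_8$ is a self-dual direct factor of $G$ with trivial center. It contributes the same tensor factor to both sides of \eqref{eq:fourier}, so we may remove it. The diagram $E_7$ is then a subdiagram of that of $G$ only if it is a component. Proposition~\ref{prop:SL} and Theorems~\ref{thm:quaternion} and~\ref{thm:TL} give \eqref{eq:goal} for all the simple groups needed in Theorem~\ref{thm:transfer}, which provides \eqref{eq:fourier}. For the equality of counts, take $B=1$ and degree zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spaceforms}]
The group $\Gamma$ is periodic, and its only possible involution is the antipodal map, which is central. Its only possible nonabelian composition factor is the alternating group of degree five~\cite[Ch.~6]{Wo}. So no pair $(\Gamma,G)$ is exceptional, and (1) follows from Theorem~\ref{thm:main}. If $d=3$, then $\Gamma$ embeds in $\mathrm U(2)$, where noncentral elements have abelian centralizers. Hence it contains no $Q_{k,p}$.

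For $k\in\ker(D|B^r)=H^1(\Gamma,B)$ and $\chi\in\ker(D|\widehat B^r)=\widehat{H^2(\Gamma,B)}$, let $\Theta_G(k,\chi)$ be the graded trace of $T_kM_\chi$ on $\cH_B(G)$. The trace on $\cP_B(G)$ is $|DB^r|$ times as large, and $|DB^r|=|D\widehat B^r|$. So, in additive notation, \eqref{eq:fourier} gives $\Theta_G(k,\chi)=\Theta_{G^\dagger}(-\chi,k)$.

Let $j$ be prime to $|B|$. The action of $T_k$ on the summand of a given grade is defined over $\QQ$, by means of the cocharacter lattices. So $T_k$ and $T_{jk}$ have the same trace there. Next, let an automorphism of $\CC$ that raises $|B|$th roots of unity to the $j$th power act on the complex points of the split form of $G$. It preserves these lattices with their group actions, and it multiplies grades and twists by $j$. Hence $\Theta_G(k,\chi)$ is unchanged when either argument is multiplied by $j$, and
\begin{equation}\label{eq:units}
\Theta_G(k,\chi)=\Theta_{G^\dagger}(j'\chi,jk)\qquad\text{for all }j,j'\text{ prime to }|B|.
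\end{equation}

Both $H^2(S^3/\Gamma,\ZZ)$ and $H_1(S^3/\Gamma,\ZZ)$ are presented by $D$. We claim that Poincar\'e duality between them is multiplication by an integer $j$, which may be chosen prime to $|A||B|$. This is clear if $A$ is cyclic. Otherwise $\Gamma=\Delta\rtimes Q$ with $Q$ quaternion and $A_2\simeq C_2^2$. The covering $S^3/Q\to S^3/\Gamma$ has odd degree, so the $2$-part of the duality can be computed on $S^3/Q$. By~\cite[Proposition~A.1]{JW}, it sends the Bocksteins of the characters dual to $a$ and $b$ to $(\frac m2+1)a+b$ and $a$. In our coordinates these Bocksteins are the columns of $\frac12D_2$, which are the same two vectors modulo $2$. So the $2$-part is the identity, and the claim follows.

The Poincar\'e swap is therefore $(k,\chi)\mapsto(j^{-1}\chi,jk)$. By \eqref{eq:units}, it matches the characters of the two modules in every degree. This proves (2).
\end{proof}

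\begin{proof}[Proof of Corollary~\ref{cor:hereditary}]
A finite group is periodic exactly when it has no subgroup $C_p\times C_p$. By Theorem~\ref{thm:main}, it remains to show that $C_p\times C_p$ violates the equality for $G=\SU(p)$. The classes of maps into a maximal torus of $G$ and of $G^\vee$ are the $W$-orbits on two dual finite abelian groups, so they are equal in number. Every map into $\SU(p)$ is of this kind. An irreducible projective representation of degree $p$ gives a further class in $\mathrm{PU}(p)$.
\end{proof}

\begin{remark}\label{rem:open}
By Proposition~\ref{prop:E7} and \eqref{eq:packets}, Theorem~\ref{thm:main}(1) would extend to the exceptional pairs if the following held for $q=7,11,13,19$. Among the classes of homomorphisms from $\PGL_2(q)$ to adjoint $E_7$ with finite centralizer, those with no lift to a map from $\TL_2(q)$ to simply connected $E_7$ are as numerous as those with two nonconjugate lifts. We have not proved this. Embeddings of the corresponding simple groups in $E_7$ are studied in~\cite{Cr}.
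\end{remark}

\end{document}
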